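\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notations}

\newcommand{\K}{\mathbb{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\la}{\leftarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\newcommand{\leaf}{\mathord{\,|\,}}
\newcommand{\Y}{\mathsf{Y}}

\title{Typed binary trees as a free bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Omega$ be a set with four products. By a theorem of Foissy, the plane binary trees typed by
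$\Omega$ span an $\Omega$-dendriform algebra exactly when $\Omega$ is an extended diassociative
semigroup (EDS), and this algebra is then free on one generator. We give a short proof of this theorem.
The recursive products on trees are the two actions of a free bimodule, so the question reduces to the
associativity of a single product. One expansion of its associator shows that the EDS axioms are
both necessary and sufficient. As an application, the operad attached to any finite EDS is Koszul.
\end{abstract}

\noindent\textbf{\textit{Keywords.}} Dendriform algebras; diassociative semigroups; typed trees; Koszul operads.

\noindent\textbf{\textit{AMS classification.}} 17A30; 05C05; 18M70.

\tableofcontents

\section*{Introduction}

A dendriform algebra \cite{Loday} is a vector space with two products $\prec$ and $\succ$ such that,
with $*=\prec+\succ$:
\begin{align*}
(x\prec y)\prec z&=x\prec (y*z),&(x\succ y)\prec z&=x\succ (y\prec z),&x\succ (y\succ z)&=(x*y)\succ z.
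\end{align*}
Plane binary trees form a basis of the free object on one generator \cite{Loday,LodayRonco}.
Two parametrized versions, with products $\prec_\alpha$ and $\succ_\alpha$ indexed by a set $\Omega$,
have the same property once the internal edges of the trees are labelled by $\Omega$: matching dendriform
algebras \cite{ZhangGaoGuo} and family dendriform algebras \cite{ZhangGaoManchon}.

Both are instances of the $\Omega$-dendriform algebras of Foissy \cite{Foissy}, for which $\Omega$ carries
four products $\la$, $\ra$, $\tl$, $\tr$. His main result \cite[Proposition 15]{Foissy} states that typed trees,
with recursively defined products, form an $\Omega$-dendriform algebra if, and only if, $\Omega$
satisfies fifteen identities, and that this algebra is then free. In the original proof, these identities are first
extracted from a computation on trees with five leaves. They are then used in an induction, where the three
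dendriform relations are expanded separately with all their types. A further computation with types gives the freeness.
The same plan is followed for tridendriform algebras in \cite{FoissyPeng}.\\

We give here a proof that needs only one computation with types. Let $F$ be the span of the nontrivial typed trees and let
$U=\K1\oplus (\K\Omega\otimes F)$. Grafting is a linear isomorphism $\vee:U\otimes U\longrightarrow F$ and,
for a natural product $*$ on $U$, the recursive formulas become
\begin{align*}
(u\vee v)\cdot w&=u\vee (v*w),&w\cdot (u\vee v)&=(w*u)\vee v.
\end{align*}
Hence, $F$ is $\Omega$-dendriform exactly when $*$ is associative, and it is then the free $U$-bimodule of rank one.
The associator of $*$ is expanded in Lemma \ref{lemassoc}, with no hypothesis on $\Omega$.
This formula gives both implications, and the freeness follows from the bimodule identities.

Several ingredients come from earlier work. For untyped trees, deducing the dendriform relations from the associativity
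of $*$ in lower degree is Loday's argument \cite[Proposition 5.7]{Loday}. It is classical that a dendriform algebra is a bimodule over
its associative algebra, see for example \cite{BaiGuoNi}; the version for family algebras is used
by Das \cite{Das}. On $\K\Omega\otimes F$, our product $*$ is the sum of the two products of
\cite[Proposition 18]{Foissy}. They are introduced there after the main theorem, and shown to be dendriform, when $\Omega$ is an EDS,
by an expansion of the same kind as ours. For algebras with two parameters, a similar tensor product is used in
\cite{FoissyManchonZhang} to recover the five diassociative axioms. Our contribution is to put this product first:
its associator then replaces all the computations on typed trees. The proof of Theorem \ref{theomain} uses none of these results.\\

The first section recalls the EDS axioms. The second one contains the proof of the theorem.
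In the last section, we deduce that the operad of $\Omega$-dendriform algebras is Koszul for every finite EDS
(Corollary \ref{corkoszul}). This extends the second point of \cite[Theorem 30]{Foissy} and corrects the first one.

\begin{notation}
We work over a field $\K$ of any characteristic, and $\K S$ is the vector space with basis $S$.
Throughout, $\Omega$ is a set, possibly infinite, with four maps $\la,\ra,\tl,\tr:\Omega^2\longrightarrow\Omega$.
No axiom is assumed on them unless stated. References to \cite{Foissy} are to its arXiv version of February 2020.
\end{notation}

\section{Extended diassociative semigroups}

We list the fifteen axioms three by three.

\begin{defi}\label{defeds}
For $\alpha,\beta,\gamma\in\Omega$, let
\begin{align*}
p&=\alpha\tl\beta,&q&=(\alpha\la\beta)\tl\gamma,&r&=\alpha\tr(\beta\ra\gamma),&s&=\beta\tr\gamma,
\end{align*}
and consider the following elements of $\Omega^3$:
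\begin{align*}
L_1&=\big((\alpha\la\beta)\la\gamma,\ p\la q,\ p\tl q\big),&
R_1&=\big(\alpha\la(\beta\la\gamma),\ \alpha\tl(\beta\la\gamma),\ \beta\tl\gamma\big),\\
L_2&=\big((\alpha\la\beta)\la\gamma,\ p\ra q,\ p\tr q\big),&
R_2&=\big(\alpha\la(\beta\ra\gamma),\ \alpha\tl(\beta\ra\gamma),\ \beta\tr\gamma\big),\\
L_3&=\big((\alpha\ra\beta)\la\gamma,\ \alpha\tr\beta,\ (\alpha\ra\beta)\tl\gamma\big),&
R_3&=\big(\alpha\ra(\beta\la\gamma),\ \alpha\tr(\beta\la\gamma),\ \beta\tl\gamma\big),\\
L_4&=\big((\alpha\la\beta)\ra\gamma,\ (\alpha\la\beta)\tr\gamma,\ \alpha\tl\beta\big),&
R_4&=\big(\alpha\ra(\beta\ra\gamma),\ r\la s,\ r\tl s\big),\\
L_5&=\big((\alpha\ra\beta)\ra\gamma,\ (\alpha\ra\beta)\tr\gamma,\ \alpha\tr\beta\big),&
R_5&=\big(\alpha\ra(\beta\ra\gamma),\ r\ra s,\ r\tr s\big).
\end{align*}
We call $\Omega$ an extended diassociative semigroup (EDS) if $L_i=R_i$ for $1\leqslant i\leqslant 5$
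and for all $\alpha,\beta,\gamma\in\Omega$.
\end{defi}

\begin{remark}
These are the identities of \cite[Definitions 1 and 2]{Foissy}, in another order. With the numbering used there,
the first components give the diassociative axioms (1)--(3). The two other components give (6)--(7), (8)--(9), (4)--(5),
(10)--(11) and (12)--(13), for $i=1,\ldots,5$ respectively.
\end{remark}

\section{$\Omega$-dendriform algebras}

\subsection{Definition and bimodule identities}

\begin{defi}
Let $A$ be a vector space with bilinear products $\prec_\alpha$ and $\succ_\alpha$, $\alpha\in\Omega$.
A triple $(x,y,z)\in A^3$ is called dendriform if, for all $\alpha,\beta\in\Omega$:
\begin{align}
\label{D1}(x\prec_\alpha y)\prec_\beta z&=x\prec_{\alpha\la\beta}(y\prec_{\alpha\tl\beta}z)
+x\prec_{\alpha\ra\beta}(y\succ_{\alpha\tr\beta}z),\\
\label{D2}(x\succ_\alpha y)\prec_\beta z&=x\succ_\alpha(y\prec_\beta z),\\
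\label{D3}x\succ_\alpha(y\succ_\beta z)&=(x\prec_{\alpha\tl\beta}y)\succ_{\alpha\la\beta}z
+(x\succ_{\alpha\tr\beta}y)\succ_{\alpha\ra\beta}z.
\end{align}
If all triples are dendriform, $A$ is an $\Omega$-dendriform algebra.
\end{defi}

For any space $A$ with products $\prec_\alpha$ and $\succ_\alpha$, we put $U(A)=\K1\oplus(\K\Omega\otimes A)$.
We give it the bilinear product $*$ with unit $1$ such that
\begin{align}
\label{star}(\alpha\otimes x)*(\beta\otimes y)
=(\alpha\la\beta)\otimes(x\prec_{\alpha\tl\beta}y)+(\alpha\ra\beta)\otimes(x\succ_{\alpha\tr\beta}y).
\end{align}
Its associator is denoted by $[u,v,w]=(u*v)*w-u*(v*w)$. We also multiply elements of $A$ on both sides
by elements of $U(A)$, bilinearly:
\begin{align*}
1\cdot x&=x\cdot1=x,&x\cdot(\alpha\otimes y)&=x\prec_\alpha y,&(\alpha\otimes x)\cdot y&=x\succ_\alpha y.
\end{align*}
With these notations, (\ref{D1}), (\ref{D2}) and (\ref{D3}) are the three bimodule identities
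\begin{align}
\label{bimod}(t\cdot u)\cdot v&=t\cdot(u*v),&(u\cdot t)\cdot v&=u\cdot(t\cdot v),&u\cdot(v\cdot t)&=(u*v)\cdot t,
\end{align}
taken respectively at
\[(t,u,v)=(x,\alpha\otimes y,\beta\otimes z),\qquad(y,\alpha\otimes x,\beta\otimes z),\qquad(z,\alpha\otimes x,\beta\otimes y).\]
These identities are trivial if $u=1$ or $v=1$. So $A$ is $\Omega$-dendriform if, and only if, (\ref{bimod}) holds
for all $t\in A$ and $u,v\in U(A)$.

\begin{lemma}\label{lemassoc}
Let $(x,y,z)$ be a dendriform triple of $A$. We define five maps from $\Omega^3$ to $U(A)$:
\begin{align*}
M_1(\lambda,\mu,\nu)&=\lambda\otimes\big(x\prec_\mu(y\prec_\nu z)\big),&
M_4(\lambda,\mu,\nu)&=\lambda\otimes\big((x\prec_\nu y)\succ_\mu z\big),\\
M_2(\lambda,\mu,\nu)&=\lambda\otimes\big(x\prec_\mu(y\succ_\nu z)\big),&
M_5(\lambda,\mu,\nu)&=\lambda\otimes\big((x\succ_\nu y)\succ_\mu z\big).\\
M_3(\lambda,\mu,\nu)&=\lambda\otimes\big(x\succ_\mu(y\prec_\nu z)\big),
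\end{align*}
Then, for any $\alpha,\beta,\gamma\in\Omega$, with the notations of Definition \ref{defeds}:
\[[\alpha\otimes x,\beta\otimes y,\gamma\otimes z]=\sum_{i=1}^5\big(M_i(L_i)-M_i(R_i)\big).\]
\end{lemma}

\begin{proof}
Let $u=\alpha\otimes x$, $v=\beta\otimes y$ and $w=\gamma\otimes z$. Applying (\ref{star}) twice:
\begin{align*}
(u*v)*w&=((\alpha\la\beta)\la\gamma)\otimes\big((x\prec_p y)\prec_q z\big)\\
&\quad+((\alpha\ra\beta)\la\gamma)\otimes\big((x\succ_{\alpha\tr\beta}y)\prec_{(\alpha\ra\beta)\tl\gamma}z\big)
+M_4(L_4)+M_5(L_5),\\[1mm]
u*(v*w)&=M_1(R_1)+M_2(R_2)+M_3(R_3)+(\alpha\ra(\beta\ra\gamma))\otimes\big(x\succ_r(y\succ_s z)\big).
\end{align*}
The three tensors written in full are, in this order, $M_1(L_1)+M_2(L_2)$ by (\ref{D1}), $M_3(L_3)$ by (\ref{D2}),
and $M_4(R_4)+M_5(R_5)$ by (\ref{D3}).
\end{proof}

\subsection{Products on typed binary trees}

An $\Omega$-typed tree is a plane binary tree whose internal edges are labelled by elements of $\Omega$, called their types.
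We write $\leaf$ for the trivial tree, $\Y$ for the tree with two leaves, $\calT_\Omega^+$ for the set of nontrivial
typed trees, and $F=\K\calT_\Omega^+$. Each element of $\calT_\Omega^+$ has a unique decomposition $T_1\vee_{\alpha,\beta}T_2$,
where $T_1$ and $T_2$ are its left and right subtrees, and $\alpha$ and $\beta$ are the types of the edges
joining them to the root. When a subtree is trivial, its edge has no type, and we write $\emptyset$ instead.

The products of \cite[Proposition 15]{Foissy} are defined on $F$ by the following recursion, where $T\in\calT_\Omega^+$,
$\gamma\in\Omega$, and grafting is extended bilinearly:
\begin{align*}
(T_1\vee_{\alpha,\emptyset}\leaf)\prec_\gamma T&=T_1\vee_{\alpha,\gamma}T,\\
(T_1\vee_{\alpha,\beta}T_2)\prec_\gamma T&=T_1\vee_{\alpha,\beta\la\gamma}(T_2\prec_{\beta\tl\gamma}T)
+T_1\vee_{\alpha,\beta\ra\gamma}(T_2\succ_{\beta\tr\gamma}T)&&\mbox{if }T_2\neq\leaf,\\[1mm]
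T\succ_\gamma(\leaf\vee_{\emptyset,\beta}T_2)&=T\vee_{\gamma,\beta}T_2,\\
T\succ_\gamma(T_1\vee_{\alpha,\beta}T_2)&=(T\prec_{\gamma\tl\alpha}T_1)\vee_{\gamma\la\alpha,\beta}T_2
+(T\succ_{\gamma\tr\alpha}T_1)\vee_{\gamma\ra\alpha,\beta}T_2&&\mbox{if }T_1\neq\leaf.
\end{align*}

The space $U=U(F)$ has the basis $\calB=\{1\}\sqcup\{\alpha\otimes T\mid\alpha\in\Omega,\ T\in\calT_\Omega^+\}$.
The degree of a tree is its number of internal vertices; we put $\deg(\alpha\otimes T)=\deg T$ and $\deg1=0$.
Reading $1$ as $\emptyset\otimes\leaf$, we set
\[(\alpha\otimes T_1)\vee(\beta\otimes T_2)=T_1\vee_{\alpha,\beta}T_2.\]
This is a bijection from $\calB^2$ to $\calT_\Omega^+$, so it extends to an isomorphism $\vee:U\otimes U\longrightarrow F$.
Note that $1\vee1=\Y$ and that $\deg(a\vee b)=\deg a+\deg b+1$ for $a,b\in\calB$.
By comparison with (\ref{star}), the recursion says that, for all $a,b,w\in U$:
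\begin{align}
\label{free}(a\vee b)\cdot w&=a\vee(b*w),&w\cdot(a\vee b)&=(w*a)\vee b.
\end{align}
Indeed, for $w=\gamma\otimes T$, its four lines are the cases $b=1$ and $b=\beta\otimes T_2$ of the first formula,
and the cases $a=1$ and $a=\alpha\otimes T_1$ of the second one; the case $w=1$ is trivial.
Consequently, for $t=a\vee b$ and $u,v\in U$:
\begin{equation}\label{defect}
\begin{aligned}
(t\cdot u)\cdot v-t\cdot(u*v)&=a\vee[b,u,v],\\
(u\cdot t)\cdot v-u\cdot(t\cdot v)&=0,\\
(u*v)\cdot t-u\cdot(v\cdot t)&=[u,v,a]\vee b.
\end{aligned}
\end{equation}
In particular, \emph{$F$ is $\Omega$-dendriform if, and only if, $U$ is associative.}

\subsection{The free $\Omega$-dendriform algebra}

\begin{theo}[{\cite[Proposition 15]{Foissy}}]\label{theomain}
For any set $\Omega$ with four products, there is equivalence between:
\begin{enumerate}
\item $F$ is the free $\Omega$-dendriform algebra on the generator $\Y$.
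\item $F$ is an $\Omega$-dendriform algebra.
\item $\Omega$ is an EDS.
\end{enumerate}
\end{theo}

\begin{proof}
The implication $1.\Longrightarrow2$ is trivial.\\

$2.\Longrightarrow3$. As $U$ is associative, Lemma \ref{lemassoc} for $x=y=z=\Y$ gives
$\sum_iM_i(L_i)=\sum_iM_i(R_i)$ for all $\alpha,\beta,\gamma\in\Omega$. Here $M_i(\lambda,\mu,\nu)$ is the tensor product of $\lambda$
with the $i$-th tree of the list
\begin{gather*}
\leaf\vee_{\emptyset,\mu}(\leaf\vee_{\emptyset,\nu}\Y),\qquad
\leaf\vee_{\emptyset,\mu}(\Y\vee_{\nu,\emptyset}\leaf),\qquad
\Y\vee_{\mu,\nu}\Y,\\
(\leaf\vee_{\emptyset,\nu}\Y)\vee_{\mu,\emptyset}\leaf,\qquad
(\Y\vee_{\nu,\emptyset}\leaf)\vee_{\mu,\emptyset}\leaf.
\end{gather*}
These five trees have different shapes, so the basis element $M_i(\lambda,\mu,\nu)$ determines $i$, $\lambda$, $\mu$ and $\nu$.
Hence, $L_i=R_i$ for all $i$.\\

$3.\Longrightarrow2$. We show that $[u,v,w]=0$ for $u,v,w\in\calB$, by induction on $\deg u+\deg v+\deg w$.
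This is clear if one of them is $1$. Otherwise, let $u=\alpha\otimes x$, $v=\beta\otimes y$ and $w=\gamma\otimes z$,
and write $x=a\vee b$ and $z=c\vee d$, with $a,b,c,d\in\calB$. Since $\deg b<\deg x$ and $\deg c<\deg z$, the induction hypothesis gives
\begin{align*}
&\forall\mu,\nu\in\Omega,&[b,\mu\otimes y,\nu\otimes z]&=[\mu\otimes x,\nu\otimes y,c]=0.
\end{align*}
By (\ref{defect}), the triple $(x,y,z)$ is dendriform. As $L_i=R_i$ for all $i$, Lemma \ref{lemassoc} gives $[u,v,w]=0$.
So $U$ is associative, and $F$ is $\Omega$-dendriform.\\

$2.\Longrightarrow1$. Let $A$ be an $\Omega$-dendriform algebra and let $e\in A$. A linear map $\Phi:F\longrightarrow A$
induces a linear map $u\mapsto\overline{u}$ from $U$ to $U(A)$, with $\overline{1}=1$ and
$\overline{\alpha\otimes x}=\alpha\otimes\Phi(x)$. By (\ref{free}), $a\vee b=a\cdot\Y\cdot b$,
so a morphism sending $\Y$ to $e$ has to satisfy
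\begin{align*}
&\forall a,b\in U,&\Phi(a\vee b)&=\overline{a}\cdot e\cdot\overline{b}.
\end{align*}
By recursion on the degree, exactly one linear map $\Phi$ has this property, and $\Phi(\Y)=e$.

We show that it preserves all the products of two trees $x=a\vee b$ and $y=c\vee d$, where $a,b,c,d\in\calB$, by induction on $n=\deg x+\deg y$.
If $u,v\in\calB$ and $\deg u+\deg v<n$, then $\overline{u*v}=\overline{u}*\overline{v}$: this is trivial when $u$ or $v$ is $1$,
and otherwise comes from (\ref{star}) and the induction hypothesis. Thus, with $w=\alpha\otimes y$ and $w'=\alpha\otimes x$,
using (\ref{free}) in $F$ and (\ref{bimod}) in $A$:
\begin{align*}
\Phi(x\prec_\alpha y)&=\Phi(a\vee(b*w))=\overline{a}\cdot e\cdot(\overline{b}*\overline{w})
=\Phi(x)\cdot\overline{w}=\Phi(x)\prec_\alpha\Phi(y),\\
\Phi(x\succ_\alpha y)&=\Phi((w'*c)\vee d)=(\overline{w'}*\overline{c})\cdot e\cdot\overline{d}
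=\overline{w'}\cdot\Phi(y)=\Phi(x)\succ_\alpha\Phi(y).\qedhere
\end{align*}
\end{proof}

\section{Koszulity of the operad of $\Omega$-dendriform algebras}

This section is an application of Theorem \ref{theomain}. We assume that $\Omega$ is finite, and $\calP_\Omega$ is the nonsymmetric operad
with binary generators $\prec_\alpha$, $\succ_\alpha$ and relations (\ref{D1})--(\ref{D3}).

We need the following criterion \cite{Hoffbeck,DotsenkoKhoroshkin}; see \cite[Chapter 8]{LodayVallette} and \cite{BremnerDotsenko}
for the nonsymmetric setting. Consider a nonsymmetric operad with finitely many binary generators and quadratic relations.
A monomial order is a total order on the monomials of each arity, such that the partial compositions
are strictly increasing in both arguments. A monomial is normal if it is not divisible by the leading monomial
of any defining relation. \emph{If, for some monomial order, the normal monomials are linearly independent in the operad,
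then the relations form a Gr\"obner basis and the operad is Koszul.} A standard monomial order is the
path-lexicographic one. In arity $3$, it makes any left-bracketed monomial greater than any right-bracketed one.

\begin{cor}\label{corkoszul}
For any finite EDS $\Omega$, the operad $\calP_\Omega$ is Koszul.
\end{cor}

\begin{proof}
We construct an order by the method of Dotsenko \cite{Dotsenko}, based on Giraudo's operads of words \cite{Giraudo}.
For a monomial $m$ of arity $n$, let $h(m)=(h_1,\ldots,h_n)$, where $h_i$ counts the products $\prec_\alpha$ of $m$ whose right argument
contains the $i$-th variable, together with the products $\succ_\alpha$ whose left argument contains it.
If $h(m')=(h'_1,\ldots,h'_k)$, then
\[h(m\circ_im')=(h_1,\ldots,h_{i-1},h_i+h'_1,\ldots,h_i+h'_k,h_{i+1},\ldots,h_n).\]
For the lexicographic order, this is strictly increasing in $h(m)$ and in $h(m')$. We therefore obtain a monomial order by declaring that,
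of two monomials of the same arity, the greater is the one with the lexicographically \emph{smaller} $h$,
ties being broken by the path-lexicographic order.

The values of $h$ on the terms of the relations are:
\[\begin{array}{|c|c|c|}
\hline\mbox{Relation}&\mbox{Left side}&\mbox{Right side}\\
\hline(\ref{D1})&(0,1,1)&(0,1,2),\ (0,2,1)\\
\hline(\ref{D2})&(1,0,1)&(1,0,1)\\
\hline(\ref{D3})&(1,1,0)&(1,2,0),\ (2,1,0)\\
\hline\end{array}\]
So the leading monomials are the left sides. In a normal monomial, the left argument of each $\prec_\alpha$ is thus a variable,
and the right argument of each $\succ_\alpha$ is a variable or a product $\prec_\beta$. Hence, a normal monomial has one of the forms
\begin{align*}
&x,&&m\succ_\alpha x,&&x\prec_\beta m',&&m\succ_\alpha(x\prec_\beta m'),
\end{align*}
where $x$ is a variable and $m$, $m'$ are normal. By Theorem \ref{theomain}, $F$ is a $\calP_\Omega$-algebra.
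Let us substitute $\Y$ for every variable. If $m$ and $m'$ give the trees $T$ and $T'$, these four monomials give
\begin{align*}
&\Y,&&T\vee_{\alpha,\emptyset}\leaf,&&\leaf\vee_{\emptyset,\beta}T',&&T\vee_{\alpha,\beta}T'.
\end{align*}
By induction, distinct normal monomials give distinct typed trees, so they are linearly independent in $\calP_\Omega$.
\end{proof}

\begin{remark}\begin{enumerate}
\item When $\Omega$ has one element, the result is due to Loday \cite{Loday}, and a proof by Gr\"obner bases is given in \cite{Madariaga}.
The second point of \cite[Theorem 30]{Foissy} is the case where the two maps
$(\alpha,\beta)\mapsto(\alpha\la\beta,\alpha\tl\beta)$ and $(\alpha,\beta)\mapsto(\alpha\ra\beta,\alpha\tr\beta)$ are bijective.
For parametrized associative algebras, Koszulity is proved without such a hypothesis in \cite{FoissyAs}.
\item According to the first point of \cite[Theorem 30]{Foissy}, $\calP_\Omega$ can be Koszul only if an integer
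$\mathrm{coRk}(\Omega)$, the corank, vanishes. Some EDS of cardinality two have a nonzero corank, so this disagrees with Corollary \ref{corkoszul}.
That statement rests on the formula $\dim\calP_\Omega^!(3)=3|\Omega|^2+2\,\mathrm{coRk}(\Omega)$ of \cite[Proposition 29]{Foissy},
which fails when the corank is nonzero. Indeed, $\calP_\Omega^!(3)$ is dual to the space of quadratic relations of $\calP_\Omega$.
The $3|\Omega|^2$ relations (\ref{D1})--(\ref{D3}) have distinct leading monomials, so $\dim\calP_\Omega^!(3)=3|\Omega|^2$ in all cases.
\end{enumerate}\end{remark}

\end{document}
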